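\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\calclayout
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\epsilon}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\usup}{\operatorname*{limsup^*}}
\newcommand{\linf}{\operatorname*{liminf_*}}

\begin{document}
\title{Tug-of-war with Kolmogorov in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Dirichlet problem for the equation
$$((p-2)\Delta_{\infty,X}^N+\Delta_X)u+(m+p)(X\cdot\nabla_Yu-\partial_tu)=0$$
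in an arbitrary open subset of $\R^m\times\R^m\times(0,T)$, for $1<p\le\infty$. For bounded continuous data, vanishing at infinite velocity if the velocities are unbounded, the upper and lower Perron solutions coincide. They are the limit of the values of tug-of-war games which are stopped slightly before the boundary. In product domains with smooth position boundary, the solution is continuous up to the boundary and is determined by its values on the Kolmogorov boundary, and the games can be stopped on exit. These results extend a theorem of Fjellstr\"om, Nystr\"om and Vestberg and answer questions raised by them. We also prove that solutions and their velocity gradients are locally H\"older continuous. For $p=\infty$ and $m\ge3$, the gradient estimate and the theorem on arbitrary open sets rely on a recent preprint on infinity harmonic functions.

\medskip\noindent
2020 \emph{Mathematics Subject Classification.} 35K65, 35K70, 35K92, 35D40, 35B65, 91A15.

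\medskip\noindent
\emph{Keywords and phrases: Kolmogorov equation, $p$-Laplacian, infinity Laplacian, tug-of-war games, Perron solutions, resolutivity, viscosity solutions.}
\end{abstract}

\maketitle

\section{Introduction}
The tug-of-war games of Peres, Schramm, Sheffield and Wilson \cite{PSSW} and of Peres and Sheffield \cite{PS} give a probabilistic meaning to the infinity Laplacian and the $p$-Laplacian. Manfredi, Parviainen and Rossi \cite{MPR} developed the time-dependent theory. In the kinetic version, due to Fjellstr\"om, Nystr\"om and Vestberg \cite{FNV}, the players compete for the velocity $X\in\R^m$ of a token, while its position $Y\in\R^m$ follows by transport. The limiting equations in $\R^{M+1}$, $M=2m$, are
\begin{equation}\label{eq}
\begin{aligned}
\K_pu&:=((p-2)\Delta_{\infty,X}^N+\Delta_X)u+(m+p)(X\cdot\nabla_Yu-\partial_tu)=0,\quad 1<p<\infty,\\
\K_\infty u&:=\Delta_{\infty,X}^Nu+X\cdot\nabla_Yu-\partial_tu=0,
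\end{aligned}
\end{equation}
where $\Delta^N_{\infty,X}u=|\nabla_Xu|^{-2}\langle\nabla_X^2u\,\nabla_Xu,\nabla_Xu\rangle$. Like Kolmogorov's equation, they are invariant under the left translations and dilations
\begin{equation}\label{group}
(X_0,Y_0,t_0)\circ(X,Y,t)=(X_0+X,Y_0+Y-tX_0,t_0+t),\qquad \delta_r(X,Y,t)=(rX,r^3Y,r^2t).
\end{equation}

The main theorem on the Dirichlet problem in \cite{FNV}, Theorem 5.1 there, concerns $p\ge2$, the domain $U_X\times\R^m\times(0,T)$ with $U_X$ bounded and $C^2$, and data which are Lipschitz for the kinetic quasi-distance. It states that the game values converge to the unique bounded viscosity solution. In that setting the position is unconstrained and the whole lateral boundary is regular. Section 6 of \cite{FNV} asks for a theory in domains depending on all variables (Problem 1), for a convergent game in $U_X\times U_Y\times(0,T)$ (Problem 2), and for H\"older and Harnack estimates (Problem 3).

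In this paper, we remove all assumptions on the boundary. Let $1<p\le\infty$, let $\Omega\subset\R^M\times(0,T)$ be any open set, and let $F$ be bounded and continuous. If the velocities in $\Omega$ are unbounded, we also ask that $F\to0$ as $|X|\to\infty$. Our main result, Theorem \ref{main}, states that the upper and lower Perron solutions agree,
$$\ol H_F=\ul H_F=:H_F\quad\mbox{in }\Omega,$$
and that
$$\lim_{\delta\to0}\ \limsup_{\eps\to0}\ \sup_K|u_\eps^\delta-H_F|=0\quad\mbox{for every compact }K\subset\Omega.$$
Here $u_\eps^\delta$ is the value of the game with step $\eps$, stopped with a margin $\delta$ from the boundary. In general a margin is needed, see Remark \ref{slit}.

For $\Omega=U_X\times U_Y\times(0,T)$, with $U_X$ Lipschitz and $U_Y$ of class $C^2$, more is true. By Theorem \ref{product}, no margin is needed, and $H_F$ is the only solution in $C(\ol\Omega)$ with the given data on the Kolmogorov boundary. This contains \cite[Theorem 5.1]{FNV} and solves Problem 2. Together, the two theorems answer Problem 1. Theorems \ref{holder} and \ref{grad} answer the H\"older part of Problem 3: solutions are locally $C^\gamma$ in $X$ and $C^{\gamma/2}$ in $(Y,t)$ for every $\gamma<1$, and $\nabla_Xu$ is locally H\"older continuous.

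When $p=2$ the equation is linear, and the solution in arbitrary open sets comes from potential theory, see Manfredini \cite{Man} and Kogoj \cite{Kog}. For the normalized $p$-parabolic equation, Perron solutions and their boundary behavior were studied by Banerjee and Garofalo \cite{BG} and by Bj\"orn, Bj\"orn and Parviainen \cite{BBP}. The equality $\ol H_F=\ul H_F$, called resolutivity, appears to be new in arbitrary open sets even for that equation, see Corollary \ref{parab}. For equations in divergence form, we refer to \cite{HKM} in the elliptic case and to the recent work of Avelin and Parviainen \cite{AP} on the $p$-parabolic equation. The new kinetic Krylov--Safonov theory \cite{HZ,LMMNSZ} gives Harnack inequalities, and H\"older estimates with some exponent, for linear equations which are uniformly elliptic in $X$. It does not cover $p=\infty$, and we do not use it.

Since neither linearity nor an energy is available, the proof of resolutivity has to rest on comparison. We solve the problem with the two obstacles $F-jd$ and $F+ld$, where $d$ is essentially the distance to $\R^{M+1}\setminus\Omega$, and we show that the limits $j\to\infty$ and $l\to\infty$ commute. There are two difficulties. First, at an irregular boundary point one limit may lie above the data while the other lies below. We control this by a H\"older estimate for ordered pairs of a subsolution and a supersolution, which plays a role similar to that of the two-phase formula of \cite{ACF}. Second, the operator is singular where $\nabla_Xu=0$, so the difference of two solutions cannot be localized in $X$ in the usual way. We overcome this by a strong comparison principle, Theorem \ref{touch}, and this is where the gradient estimate is needed.

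The gradient estimate uses the theorem of Jin and Silvestre \cite{JS} if $p<\infty$. If $p=\infty$, it uses the $C^{1,\alpha}$ estimate for infinity harmonic functions. This is due to Evans and Savin \cite{ES} for $m=2$, and for $m\ge3$ it is the main result of the recent AI-generated preprint \cite{OAI}. Thus, for $p=\infty$ and $m\ge3$, the results of Sections \ref{sec6} and \ref{sec7} depend on \cite{OAI}. No other result does.

Section \ref{sec2} collects the viscosity tools, and Section \ref{sec3} contains the H\"older estimate. In Section \ref{sec4} we introduce the games and the obstacle problems. Product domains are treated in Section \ref{sec5}. Section \ref{sec6} gives the gradient estimate and the strong comparison principle, and the main theorem is proved in Section \ref{sec7}. Section \ref{sec8} lists some remaining questions.

\section{Preliminaries}\label{sec2}
Throughout, $1<p\le\infty$. For points $z=(X,Y,t)$ and $z'=(X',Y',t')$ we write $\xi=X-X'$ and $\zeta=Y-Y'$. All balls are Euclidean. We denote semicontinuous envelopes by $u^*$ and $u_*$, and half-relaxed limits by $\usup$ and $\linf$, see \cite[Section 6]{CIL}.

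\subsection{Viscosity solutions}
Let $\mu=1/(m+p)$ and $\nu=(p-1)/(m+p)$, with $\mu=0$ and $\nu=1$ if $p=\infty$. Set
$$D=\partial_t-X\cdot\nabla_Y,\qquad a(\theta)=\mu I+(\nu-\mu)\,\theta\otimes\theta,\qquad\sigma(\theta)=a(\theta)^{1/2}\qquad(|\theta|\le1).$$
Then $a\ge0$ and $\tr a\le1$. Let $\Theta(q)=\{q/|q|\}$ for $q\ne0$, and let $\Theta(0)$ be the closed unit ball. The graph of $\Theta$ is closed.

\begin{definition}
A real-valued upper semicontinuous function $u$ is a subsolution of \eqref{eq} if, at every local maximum of $u-\phi$ with $\phi\in C^2$,
\begin{equation}\label{test}
D\phi\le\tr(a(\theta)\nabla_X^2\phi)\quad\mbox{for some }\theta\in\Theta(\nabla_X\phi).
\end{equation}
A function $v$ is a supersolution if $-v$ is a subsolution. A solution is both.
\end{definition}

This is equivalent to the definition in \cite{FNV}, see Remark \ref{equiv}. We use the standard stability of subsolutions under maxima, upper envelopes of suprema, and $\usup$. Adding a function $\psi(Y,t)\in C^2$ with $D\psi\ge0$ preserves supersolutions. We call $\phi\in C^2$ a \emph{strict barrier} if \eqref{test} fails at every point. This is the case if $D\phi$ is positive and exceeds all eigenvalues of $\nabla_X^2\phi$.

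We say that $u$ is a subsolution \emph{near} $z$ if $\max\{u,c\}$ is a subsolution in a neighborhood of $z$ for some $c<u(z)$, and similarly for supersolutions. By semicontinuity, such truncations do not destroy a local maximum of $u(z)-v(z')-\Psi(z,z')$, with $\Psi$ continuous, at which they are inactive. If $F$ is continuous and \eqref{test} holds at all points of $\{u>F\}$, then $\max\{u,c\}$ is a subsolution in $\{F<c\}$. In particular, $u$ is then a subsolution near every point of $\{u>F\}$.

\subsection{Doubling of variables}
Let $D'=\partial_{t'}-X'\cdot\nabla_{Y'}$. For $m\times m$ matrices $\Sigma,\Sigma'$, let
$$\mathcal H\Psi[\Sigma,\Sigma']=\tr\left(\binom{\Sigma}{\Sigma'}^T\nabla^2_{X,X'}\Psi\binom{\Sigma}{\Sigma'}\right).$$

\begin{lemma}\label{sums}
Let $u$ be a subsolution, $v$ a supersolution and $\Psi\in C^2$. At a local maximum of $u(z)-v(z')-\Psi(z,z')$ there are $\theta\in\Theta(\nabla_X\Psi)$ and $\theta'\in\Theta(-\nabla_{X'}\Psi)$ such that
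\begin{equation}\label{sum}
s^2D\Psi+D'\Psi\le\mathcal H\Psi[s\sigma(\theta),\sigma(\theta')J]
\end{equation}
for all $s\ge0$ and all orthogonal $J$. If the point is a local maximum only among pairs with $t=t'$, then the same holds for $s=1$.
\end{lemma}
\begin{proof}
By \cite[Theorem 3.2]{CIL}, for every $\kappa>0$ there are $(\nabla_z\Psi,E)\in\ol J^{2,+}u(z)$ and $(-\nabla_{z'}\Psi,E')\in\ol J^{2,-}v(z')$ with $\operatorname{diag}(E,-E')\le\nabla^2\Psi+\kappa(\nabla^2\Psi)^2$. For the $X$-blocks and suitable $\theta,\theta'$, we have $D\Psi\le\tr(a(\theta)E^X)$ and $D'\Psi\le-\tr(a(\theta')E'^X)$. Apply the matrix inequality to the pairs of columns of $s\sigma(\theta)$ and $\sigma(\theta')J$, and sum. Letting $\kappa\to0$ along a sequence for which $\theta,\theta'$ converge gives \eqref{sum}.

For the last statement, make the maximum strict by a quartic perturbation, add $(t-t')^2/\kappa$ to $\Psi$, and let $\kappa\to0$. The added term does not contribute to \eqref{sum} when $s=1$.
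\end{proof}

For $\theta\in\Theta(q)$ and $\theta'\in\Theta(q')$ we have
\begin{equation}\label{angle}
|\sigma(\theta)-\sigma(\theta')|\le C\min\{1,|q-q'|/|q'|\},
\end{equation}
the minimum being $1$ if $q'=0$. Suppose that $\Psi=\phi(z)+P(\xi,\zeta)$ and that $v-\eta t$ is a supersolution. At a local maximum among pairs with $t=t'$, the choice $J=I$ then gives
\begin{equation}\label{sync}
\eta+D\phi\le\xi\cdot\nabla_\zeta P+C|\nabla_\xi^2P|\min\Big\{1,\frac{|\nabla_X\phi|}{|\nabla_\xi P|}\Big\}^2+C|\nabla_X^2\phi|.
\end{equation}

\begin{lemma}\label{max}
Let $u$ and $-v$ be upper semicontinuous in an open set $G$, and let $\psi=\psi(Y,t)\in C^2$. Suppose that the set $K$ where $u-v-\psi$ attains its maximum over $G$ is compact and nonempty. Then it is impossible that, for every $z\in K$, we have $D\psi(z)>0$, $u$ is a subsolution near $z$, and $v$ is a supersolution near $z$.
\end{lemma}
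\begin{proof}
Suppose otherwise. Maximize $u(z)-v(z')-\psi(z)-P$, where $P=(|\xi|^4+|\zeta|^4)/\kappa$, over pairs with $t=t'$ in a compact neighborhood of $K$. Along a sequence $\kappa\to0$, both points converge to some $\hat z\in K$, the values of $u$ and $v$ converge to $u(\hat z)$ and $v(\hat z)$, and $P\to0$, see \cite[Proposition 3.7]{CIL}. We may therefore apply \eqref{sync} with $\eta=0$. Its middle term vanishes both for $\xi\neq0$ and for $\xi=0$. Hence $D\psi\le4|\xi||\zeta|^3/\kappa\le4P\to0$, a contradiction.
\end{proof}

Taking $\psi=\eta/(T-t)$, we obtain the comparison principle in bounded open sets $G\subset\{t<T\}$, with no condition on $\partial G\cap\{t=T\}$. In unbounded sets we use
\begin{equation}\label{psi}
\psi_{R,\eta}=\eta\big(\sqrt{1+|Y|^2}+(R+1)(t+1)\big),
\end{equation}
which is positive for $t>-1$ and satisfies $D\psi_{R,\eta}\ge\eta$ for $|X|\le R$.

\begin{remark}\label{equiv}
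The definition in \cite{FNV} requires \eqref{test} with $|\theta|=1$. Suppose that $u$ is a subsolution in our sense, that $u-\phi$ has a strict local maximum at $z$, and that this requirement fails there. Then $\phi$ is a supersolution in a small ball around $z$, which contradicts the comparison principle. So the two definitions agree.
\end{remark}

\begin{lemma}\label{smp}
If a subsolution $w$ in $\R^{M+1}$ attains its maximum at the origin, then it is constant in $\{t<0\}$.
\end{lemma}
\begin{proof}
Suppose that $w(z_1)<w(0)=0$ with $t_1<0$. Choose a smooth curve $(\bar X(t),\bar Y(t),t)$ through $z_1$ and $0$ with $\bar Y'=-\bar X$. Put
$$Z=Y-\bar Y(t),\qquad W=X-\bar X(t)+2Z/\rho^2,\qquad Q=|W|^2/\rho^2+|Z|^2/\rho^6.$$
In the tube $\{Q<1,\ t_1<t<1\}$, let $s=1-Q$ and $\phi=-e^{-\kappa t}s^3$. For $\theta\in\Theta(\nabla_X\phi)$,
$$e^{\kappa t}\big(D\phi-\tr(a(\theta)\nabla_X^2\phi)\big)\ge\kappa s^3+3s^2(DQ-2\rho^{-2})+6\nu s|\nabla_XQ|^2.$$
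Where $Q=1$ and $W=0$ we have $DQ=4\rho^{-2}$. Hence the right-hand side is positive for small $s>0$, and for all $s>0$ if $\kappa$ is large. So $\phi$ is a strict barrier. If $\rho$ and then $c>0$ are small, $w\le c\phi$ on the bottom and the sides of the tube. Thus $w(0)\le c\phi(0)<0$, a contradiction.
\end{proof}

\subsection{Boundary data and Perron solutions}
Let $\Omega\subset\R^M\times(0,T)$ be open. Let $\mathcal C$ be the class of bounded continuous functions $F$ on $\R^{M+1}$ with $\sup_{Y,t}|F|\to0$ as $|X|\to\infty$. If the velocities in $\Omega$ are bounded, then every bounded continuous function on $\partial\Omega$ extends to an element of $\mathcal C$.

\begin{definition}
An upper function for $F\in\mathcal C$ is a supersolution $v$ in $\Omega$, bounded below, such that $\liminf_{z\to z_0}v(z)\ge F(z_0)$ for all $z_0\in\partial\Omega$, and such that, for each $\eta>0$, $v\ge-\eta$ wherever $|X|$ is large enough. We call $u$ a lower function if $-u$ is an upper function for $-F$. The Perron solution $\ol H_F$ is the infimum of all upper functions, and $\ul H_F$ is the supremum of all lower functions.
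\end{definition}

Lemma \ref{max} with $\psi=\psi_{R,\eta}$ shows that $\ul H_F\le\ol H_F$.

We call $z_0\in\partial\Omega$ a \emph{tusk point} if there are a nonempty open set $\mathcal O\subset\{t<0\}$ and a sequence $r_k\to0$ such that $z_0\circ\delta_{r_k}\mathcal O$ does not meet $\ol\Omega$. This is a variant of the cone and tusk conditions in \cite{Man,Kog,BBP}. As in \cite{BBP}, we exploit it through scaling and the strong maximum principle.

A \emph{relaxed subsolution} is a bounded upper semicontinuous function $u$ on $\R^{M+1}$ which satisfies $u\le F$ outside $\ol\Omega$ and is a subsolution near every point where $u>F$. Relaxed supersolutions are defined symmetrically.

\begin{lemma}\label{relaxed}
Let $u$ be a relaxed subsolution. Then $u\le\sup F$, and $u\le\eta$ for $|X|\ge R(\eta,F,T)$. Moreover, $u\le F$ at every tusk point.
\end{lemma}
\begin{proof}
For $c'\ge0$ and $\kappa>0$, the function
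$$c+c'e^{9t}(1+|X|^2)^{-1}+\kappa e^{9t}(1+|X|^2+|Y|^2)$$
is a strict barrier. If it lies above $F$ for $-1\le t\le T+1$, it therefore lies above $u$ there. Take $(c,c')=(\sup F,0)$, or $c=\eta/2$ and $c'$ large, and let $\kappa\to0$. This proves the first two claims.

Suppose that $u(z_0)>c>F(z_0)$ at a tusk point. Then $w=\usup_k\max\{u(z_0\circ\delta_{r_k}\,\cdot\,),c\}$ is a subsolution in $\R^{M+1}$. It satisfies $w\le w(0)=u(z_0)$, and $w=c$ on $\mathcal O$. This contradicts Lemma \ref{smp}.
\end{proof}

\section{H\"older estimates for ordered pairs}\label{sec3}
We use the method of Ishii and Lions \cite{IL}, whose counterpart for games is in \cite{LP}. The test function is built so that, at each point, either a reflection coupling or a synchronous coupling gives a gain. Alternating between these two couplings for the Kolmogorov diffusion is an idea of Ben Arous, Cranston and Kendall \cite{BCK}.

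\begin{lemma}\label{phi}
Let $0<\gamma<1$, $2<b<3$ and $0<\tau<1$. There are $c>0$ and a positive $\varphi\in C^2(\R^M\setminus\{0\})$, with $\varphi(r\xi,r^b\zeta)=r^\gamma\varphi(\xi,\zeta)$ for $r>0$, such that at each point of $\{\varphi=1\}$ one of the following holds:
\begin{enumerate}
\item[(A)] $|\nabla_\xi\varphi|\ge c$ and $\Delta^N_{\infty,\xi}\varphi\le-c$;
\item[(B)] $\xi\cdot\nabla_\zeta\varphi\le-c$ and $c|\nabla_\xi^2\varphi|\le|\nabla_\xi\varphi|^{1-\tau}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix an integer $k>1+1/\tau$. Choose $g\in C^2([0,\infty))$ with $g(s)=(s-\frac14)_+^k$ for $s\le\frac13$, $g(s)=s^\gamma$ for $s\ge\frac12$, and $g'>0$ on $(\frac14,\infty)$. For $\zeta\ne0$, put
$$r=|\zeta|^{1/b},\qquad W=\xi+r\zeta/|\zeta|,\qquad\varphi_0=r^\gamma\big(1+\varsigma g(|W|/r)\big).$$
Where $|W|\le r/2$ we have $\xi\cdot\zeta/|\zeta|\le-r/2$, and hence
$$\xi\cdot\nabla_\zeta\varphi_0\le\big(-\tfrac{\gamma}{2b}+C\varsigma\big)r^{\gamma+1-b}.$$
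We fix $\varsigma>0$ so small that this is negative. The bound on the Hessian in (B) follows from the form of $g$. Where $|W|\ge r/2$ we have $\varphi_0=r^\gamma+\varsigma|W|^\gamma$, so that $\nabla_\xi\varphi_0\ne0$ and $\Delta^N_{\infty,\xi}\varphi_0=\varsigma\gamma(\gamma-1)|W|^{\gamma-2}<0$.

It remains to remove the singularity at $\zeta=0$. Let $\vartheta$ be smooth, with $0\le\vartheta\le1$, $\vartheta=0$ on $[0,\frac12]$ and $\vartheta=1$ on $[1,\infty)$. For $\kappa\le\frac12$, set
$$\varphi=\varsigma|\xi|^\gamma+\vartheta\Big(\frac{r}{\kappa|\xi|}\Big)\big(\varphi_0-\varsigma|\xi|^\gamma\big).$$
This changes $\varphi_0$ only in $\{r\le\kappa|\xi|\}$, where $|W|\ge r$. At points of this set with $|\xi|=1$, the $\xi$-derivatives of $\varphi-\varsigma|\xi|^\gamma$ up to order two are $O(\kappa^\gamma)$. So for small $\kappa$ we have $\nabla_\xi\varphi\neq0$ and $\Delta^N_{\infty,\xi}\varphi<0$ there. The three regions are closed, and compactness of $\{\varphi=1\}$ gives $c$.
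\end{proof}

\begin{theorem}\label{holder}
Let $G$ be open, $K\subset G$ compact and $0<\gamma<1$. There is a constant $C=C(m,p,\gamma,K,G)$ with the following property. If $u$ is a subsolution and $v$ is a supersolution in $G$, and $-1\le u\le v\le1$, then
$$u(z)-v(z')\le C\big(|X-X'|+|Y-Y'|^{1/2}+|t-t'|^{1/2}\big)^\gamma\quad\mbox{for }z,z'\in K.$$
\end{theorem}
\begin{proof}
We first treat $t=t'$. Fix $b\in(2,3)$, let $\tau=(b-2)/4$, and take $\varphi$ from Lemma \ref{phi}. Let $\ol{B_{3R}(z_0)}\subset G$ and $\omega(z)=(1-|z-z_0|^2/R^2)^{-1/\tau}$. We claim that, for $L$ large and independent of $u$ and $v$,
\begin{equation}\label{claim}
u(z)-v(z')\le L\omega(z)\varphi(\xi,\zeta)\quad\mbox{if }z\in B_R(z_0),\ z'\in\ol{B_{3R}(z_0)},\ t=t'.
\end{equation}
Otherwise the difference of the two sides has a positive supremum. Along a maximizing sequence $L\omega\varphi\le2$. Moreover, $\varphi$ stays away from zero, by semicontinuity and since $u\le v$. So the supremum is attained, at an interior pair if $L$ is large. At this pair $\rho:=\varphi^{1/\gamma}$ is positive, and it tends to zero as $L\to\infty$. Since $\omega\le\rho^{-1}$, we have $|\nabla\omega|\le C\rho^{-\tau}\omega$ and $|\nabla^2\omega|\le C\rho^{-2\tau}\omega$.

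Apply Lemma \ref{sums} and divide by $L\omega$. With $S=\sigma(\theta)-\sigma(\theta')J$, we obtain
\begin{equation}\label{IL}
0\le\xi\cdot\nabla_\zeta\varphi+\tr(S^T\nabla_\xi^2\varphi\,S)+C\rho^{\gamma-1-\tau}.
\end{equation}
Let $n=\rho^{1-\gamma}|\nabla_\xi\varphi|$. By \eqref{angle}, $|\sigma(\theta)-\sigma(\theta')|\le C\min\{1,\rho^{1-\tau}/n\}$. We now distinguish the two cases of Lemma \ref{phi} at the point $(\xi/\rho,\zeta/\rho^b)$.

In case (A), take $J=I-2\theta'\otimes\theta'$. Then $S=2\sqrt\nu\,\theta'\otimes\theta'+O(\rho^{1-\tau})$, and the trace in \eqref{IL} is at most $-c\rho^{\gamma-2}$. The first term is $O(\rho^{\gamma+1-b})$, which is of lower order because $b<3$.

In case (B), take $J=I$. The first term is at most $-c\rho^{\gamma+1-b}=-c\rho^{\gamma-1-4\tau}$, while the trace is at most
$$C\rho^{\gamma-2}n^{1-\tau}\min\{1,\rho^{1-\tau}/n\}^{1-\tau}\le C\rho^{\gamma-1-2\tau}.$$
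In both cases \eqref{IL} fails for small $\rho$, and \eqref{claim} follows. Since $\gamma<1$ and $b>2$ are arbitrary, the theorem holds for $t=t'$.

In the general case we may assume that $t>t'$, replacing $(u,v)$ by $(-v,-u)$ if necessary. We may also assume that $r=|\xi|+|\zeta|^{1/2}+|t-t'|^{1/2}$ is small. Let
$$\Xi(\tilde z)=\frac{|\tilde X-X'|^2+5(\tilde t-t')}{r^2}+\frac{|\tilde Y-Y'+(\tilde t-t')\tilde X|^2}{r^4}.$$
Then $v(z')+C_1r^\gamma(1+\Xi)$ is a strict barrier in $B_R(z')\cap\{t'<\tilde t<t'+2r^2\}$. For $C_1$ large it lies above $u$ on the bottom of this set, by the case of equal times. It also lies above $u$ on the sides, where $\Xi\ge cr^{-2}$. Hence it lies above $u$ at $z$, where $\Xi\le C$.
\end{proof}

\section{Tug-of-war games with noise and obstacle problems}\label{sec4}
In this section $\Omega\subset\R^M\times(0,T)$ is open and $F\in\mathcal C$.

\subsection{The games}
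A move $\theta\in\R^m$ takes the token from $z$ to
$$T_\eps^\theta z=\big(X+\eps\theta,\ Y+\eps^2(X+\eps\theta)/2,\ t-\eps^2/2\big).$$
For $p\ge2$, a round is played as in \cite{FNV}. With probability $\nu-\mu$, the winner of a fair coin toss chooses $\theta\in B_1$. With the remaining probability $(m+2)\mu$, the move is uniformly distributed in $B_1$. The corresponding operator is
$$\A_\eps u(z)=\frac{\nu-\mu}2\Big(\sup_{\theta\in B_1}u(T_\eps^\theta z)+\inf_{\theta\in B_1}u(T^\theta_\eps z)\Big)+\frac{(m+2)\mu}{|B_1|}\int_{B_1}u(T_\eps^\theta z)\,d\theta.$$
For $1<p<2$ we use orthogonal noise, as in \cite{PS}. The winner of a fair toss chooses a unit vector $e$, and the move is $\theta(e)=\sqrt\nu\,e+\sqrt{(m-1)\mu}\,e'$. Here $e'$ is uniformly distributed on the unit sphere of $e^\perp$, and $e'=0$ if $m=1$. In this case
$$\A_\eps u(z)=\frac12\sup_{|e|=1}\mathbb E\,u(T_\eps^{\theta(e)}z)+\frac12\inf_{|e|=1}\mathbb E\,u(T_\eps^{\theta(e)}z).$$

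A \emph{stopping rule} is a function $\chi:\R^{M+1}\to[0,1]$ which vanishes outside $\Omega$. At the state $z$, the game ends with probability $1-\chi(z)$, and Player II then pays Player I the amount $F(z)$. Otherwise another round is played. The dynamic programming principle reads
\begin{equation}\label{dpp}
u_\eps=\chi\A_\eps u_\eps+(1-\chi)F.
\end{equation}
The game of \cite{FNV} has $\chi=1_\Omega$. Continuous rules, as in \cite{Har}, avoid questions of measurability.

\begin{lemma}\label{value}
If $\chi$ is continuous, then \eqref{dpp} has a unique bounded continuous solution, and this solution is the value of the game.
\end{lemma}
\begin{proof}
The operator $\A_\eps$ preserves bounded continuous functions and uses only the time $t-\eps^2/2$. Since $\chi=0$ for $t\notin(0,T)$, iterating the right-hand side of \eqref{dpp} from any starting function gives the solution after finitely many steps.

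By continuity, Player II has a Borel strategy which is within $\eta$ of the infimum in $\A_\eps u_\eps$ in each round. Consider the process which equals $u_\eps$ of the current state while the game runs, and the payoff afterwards. Against any Borel strategy of Player I, its conditional expectation increases by at most $\eta$ per round. There are at most $2T/\eps^2+1$ rounds, so the upper value is at most $u_\eps$. The lower value is treated symmetrically.
\end{proof}

\begin{lemma}\label{limit}
Let $u_\eps$ be bounded solutions of \eqref{dpp} with any stopping rules $\chi_\eps$. Then $\usup_{\eps\to0}u_\eps$ is a relaxed subsolution. It is also a subsolution in every open set $G$ such that, on each compact subset of $G$, $\chi_\eps=1$ for small $\eps$. The symmetric statements hold for $\linf_{\eps\to0}u_\eps$.
\end{lemma}
\begin{proof}
We follow \cite{BS}. By induction on the number of rounds, $|u_\eps|\le\sup|F|$. Also, $u_\eps\le\A_\eps u_\eps$ wherever $u_\eps>F$ or $\chi_\eps=1$. Let $u=\usup u_\eps$, and let $u-\phi$ have a strict local maximum at a point $z_0\in\{u>F\}\cup G$. Along a sequence $\eps\to0$ there are points $z_\eps\to z_0$, with $u_\eps(z_\eps)\to u(z_0)$, which maximize $u_\eps-\phi$ locally up to $\eps^3$. Hence $\phi(z_\eps)\le\A_\eps\phi(z_\eps)+\eps^3$. Locally uniformly,
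$$\phi(T_\eps^\theta z)=\phi+\eps\,\theta\cdot\nabla_X\phi+\frac{\eps^2}2\big(\theta\cdot\nabla_X^2\phi\,\theta-D\phi\big)+o(\eps^2).$$
Let $\theta_\eps\in\ol{B_1}$ be a choice realizing the supremum in $\A_\eps\phi(z_\eps)$, and estimate the infimum by the choice $-\theta_\eps$. For both games this gives $D\phi\le\tr(a(\theta_\eps)\nabla_X^2\phi)+o(1)$ at $z_\eps$. Every limit point of $\theta_\eps$ lies in $\Theta(\nabla_X\phi(z_0))$, and \eqref{test} follows.
\end{proof}

\subsection{The double obstacle problem}
Let
$$d(z)=\min\{\dist(z,\R^{M+1}\setminus\Omega),(1+|z|)^{-1}\}.$$
For $j,l\in\mathbb N$ we seek $u^{j,l}\in C(\R^{M+1})$ such that
\begin{equation}\label{obst}
\begin{gathered}
F-jd\le u^{j,l}\le F+ld,\\
u^{j,l}\mbox{ is a subsolution in }\{u^{j,l}>F-jd\}\mbox{ and a supersolution in }\{u^{j,l}<F+ld\}.
\end{gathered}
\end{equation}
This problem has a comparison principle. Let $u\le F+ld$ be upper semicontinuous and a subsolution near each point where $u>F-jd$. Let $v\ge F-jd$ be lower semicontinuous and a supersolution near each point where $v<F+ld$. If $u>v$ somewhere, then for small $\eta>0$ the function $u-v-\eta t$ has a positive maximum over $\Omega$, attained on a compact set. There $F-jd\le v<u\le F+ld$, which contradicts Lemma \ref{max}.

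Perron's method \cite[Section 4]{CIL} now gives a unique solution of \eqref{obst}. By comparison, $u^{j,l}$ decreases with $j$ and increases with $l$. We define, on $\R^{M+1}$,
\begin{equation}\label{VU}
V_j=\sup_lu^{j,l},\qquad U_l=\inf_ju^{j,l},\qquad\ol u=\inf_jV_j^*,\qquad\ul u=\sup_l(U_l)_*.
\end{equation}

\begin{lemma}\label{envelopes}
The function $\ol u$ is a relaxed subsolution, $\ul u$ is a relaxed supersolution, and $\ul u\le\ol u$. Both are solutions in $\Omega$, and $V_j\to\ol u$, $U_l\to\ul u$ locally uniformly in $\Omega$. Moreover, $V_j\ge F-jd$ is an upper function and $U_l\le F+ld$ is a lower function. In particular,
$$\ul u\le\ul H_F\le\ol H_F\le\ol u\quad\mbox{in }\Omega.$$
\end{lemma}
\begin{proof}
Each $u^{j,l}$ is a relaxed subsolution and a relaxed supersolution. By Lemma \ref{relaxed}, these functions are uniformly bounded and tend to zero uniformly as $|X|\to\infty$. Since $\max\{u^{j,l},c\}$ is a subsolution in $\{F<c\}$, so is $\max\{\ol u,c\}$. The argument for $\ul u$ is the same, and $U_l\le u^{j,l}\le V_j$ gives $\ul u\le\ol u$.

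On a compact subset of $\Omega$, the upper obstacle is not touched for large $l$, and the lower obstacle is not touched for large $j$. Hence $V_j$ is a supersolution and $U_l$ is a subsolution in $\Omega$. When both indices are large, the $u^{j,l}$ are solutions near the compact set, and they are equicontinuous on it by Theorem \ref{holder}. The remaining claims follow.
\end{proof}

\section{The Dirichlet problem in product domains}\label{sec5}
Let $\Omega=U_X\times U_Y\times(0,T)$. We assume that $U_X$ is open and has an exterior cone at each boundary point. We also assume that $U_Y=\{\rho>0\}$, where $\rho\in C^2(\R^m)$, $\rho\le1$, and $\nabla\rho\ne0$ on $\{\rho=0\}$. Neither set has to be bounded, and either may be all of $\R^m$. Let $N_Y=-\nabla\rho/|\nabla\rho|$ be the outer normal of $U_Y$.

The Kolmogorov boundary $\partial_\K\Omega$ consists of the points of $\ol\Omega\cap\{t<T\}$ where $t=0$, or $X\in\partial U_X$, or $Y\in\partial U_Y$ and $X\cdot N_Y>0$. Its closure $\Gamma$ also contains the grazing points, where $Y\in\partial U_Y$ and $X\cdot N_Y=0$.

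\begin{lemma}\label{tusk}
Every $z_0\in\Gamma$ is a tusk point.
\end{lemma}
\begin{proof}
This is clear if $t_0=0$ or $X_0\in\partial U_X$. Otherwise $Y_0\in\partial U_Y$ and $X_0\cdot N_{Y_0}\ge0$. For $-1<t<0$, $|Y|<2$ and $Y\cdot N_{Y_0}>1$, we then have
$$\rho(Y_0+r^3Y-r^2tX_0)\le-r^3|\nabla\rho(Y_0)|+Cr^4<0$$
when $r$ is small.
\end{proof}

\begin{lemma}\label{comp}
Let $u$ and $-v$ be bounded and upper semicontinuous on $\ol\Omega$, and subsolutions in $\Omega$. If $u\le v$ on $\Gamma$, and $(u-v)_+\to0$ uniformly as $|X|\to\infty$, then $u\le v$ in $\Omega$.
\end{lemma}
\begin{proof}
Suppose that $u-v=2\kappa>0$ at some $z_1\in\Omega$. Choose $R$ with $u-v<\kappa$ for $|X|\ge R$, and $\psi=\psi_{R,\eta}$ with $\psi(z_1)<\kappa$. The set $E=\{z\in\ol\Omega:u-v-\psi\ge\kappa\}$ is compact and does not meet $\Gamma$. Hence $X\cdot\nabla\rho>0$ on $E\cap\{\rho=0\}$. As in Fichera's theory \cite{OR}, we use the function
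$$\pi=\log\frac1\rho+\log\frac T{T-t}\ge0.$$
It tends to infinity at $\partial\Omega\setminus\Gamma$, and $D\pi\ge X\cdot\nabla\rho/\rho$ is bounded below on $E\cap\Omega$. For small $\eta'>0$, the maximum of $u-v-\psi-\eta'\pi$ is therefore attained on a compact subset of $E\cap\Omega$, where $D(\psi+\eta'\pi)>0$. This contradicts Lemma \ref{max}.
\end{proof}

\begin{theorem}\label{product}
Let $1<p\le\infty$ and $F\in\mathcal C$. There is exactly one bounded $u\in C(\ol\Omega)$ which solves \eqref{eq} in $\Omega$, equals $F$ on $\partial_\K\Omega$, and tends to zero uniformly as $|X|\to\infty$. It satisfies $u=\ol H_F=\ul H_F$ in $\Omega$.

Let $u_\eps$ be bounded solutions of \eqref{dpp}, with stopping rules which, on each compact subset of $\Omega$, equal $1$ for small $\eps$. Then $u_\eps\to u$ uniformly on compact subsets of $\Omega\cup\Gamma$.
\end{theorem}
\begin{proof}
Uniqueness follows from Lemma \ref{comp}. By Lemmas \ref{relaxed}, \ref{envelopes} and \ref{tusk}, $\ol u\le F\le\ul u$ on $\Gamma$. Hence $u:=\ol u=\ul u$ in $\Omega$, and $u$ attains the data continuously on $\Gamma$.

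Let $z_0\in\partial\Omega\setminus\Gamma$. Choose a ball $B\subset\{t>0\}$ around $z_0$ with $\ol B\cap\Gamma=\emptyset$. The points of $\Gamma$ are still tusk points of $\Omega\cup B$. By Lemma \ref{comp}, the solutions \eqref{VU} constructed in $\Omega\cup B$ agree with $u$ in $\Omega$. They are continuous at $z_0$, so $u$ extends continuously to $\ol\Omega$.

Finally, Lemmas \ref{relaxed}, \ref{limit}, \ref{tusk} and \ref{comp} give $\usup u_\eps\le u\le\linf u_\eps$ on $\Omega\cup\Gamma$.
\end{proof}

By Lemma \ref{value}, the theorem applies to the game with $\chi_\eps=\min\{1,\dist(\cdot,\R^{M+1}\setminus\Omega)/\eps\}$. For $U_Y=\R^m$ and $\chi_\eps=1_\Omega$ it gives \cite[Theorem 5.1]{FNV}, where convergence up to $t=T$ is obtained by enlarging $T$.

\section{Gradient estimates and strong comparison}\label{sec6}

\subsection{The velocity gradient}
We use three results from the literature.
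\begin{enumerate}
\item[(R1)] \cite[Theorem 1.1]{JS}. Let $p<\infty$. There are $\alpha_1,C>0$ such that every solution of $g_t=(\Delta+(p-2)\Delta_\infty^N)g$ in $B_1\times(-1,0]$ with $|g|\le1$ satisfies, in $B_{1/2}\times(-\frac14,0]$,
$$|g(X,t)-g(0,0)-\nabla g(0,0)\cdot X|\le C(|X|+|t|^{1/2})^{1+\alpha_1}.$$
\item[(R2)] \cite{ES} for $m=2$, \cite{OAI} for $m\ge3$, and trivial for $m=1$. There are $\alpha_1,C>0$ such that every bounded infinity harmonic function $w$ in $B_1\subset\R^m$ satisfies $\|\nabla w\|_{C^{\alpha_1}(B_{1/2})}\le C\sup|w|$.
\item[(R3)] \cite{Jen}, see also \cite{Lin}. Any Lipschitz function on $\partial B_1$ has an infinity harmonic extension $w\in C(\ol{B_1})$. For each $\delta>0$ there is a viscosity supersolution $w_\delta\in C(\ol{B_1})$ of $\min\{|\nabla w_\delta|-\delta,-\Delta_\infty w_\delta\}=0$ with $|w_\delta-w|\le C(m)\delta$.
\end{enumerate}

We begin with solutions which do not depend on $Y$. For $p=\infty$, the key step is a gain of regularity in time. For $p<\infty$, sharper time estimates are proved by the Bernstein method in \cite{LY}.

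\begin{lemma}\label{flat}
There are $\alpha_0,C>0$, depending only on $m$ and $p$, with the following property. Let $g=g(X,t)$ be a solution of \eqref{eq} for $(X,t)\in B_1\times(-1,1)$, with $|g|\le1$. Then for each $r\in(0,1)$ there is an affine function $\ell(X)$ such that $|g-\ell|\le Cr^{1+\alpha_0}$ in $B_r\times(-r^2,0]$.
\end{lemma}
\begin{proof}
For $p<\infty$ this is (R1), after a linear change of time. Let $p=\infty$. We use Theorem \ref{holder} with $\gamma$ close to $1$.

\emph{Step 1: regularity in time.} Fix $|X_0|,|t_0|\le\frac12$. Let $L$ be large and $A=L^{-3/4}$. Over pairs of points in $\ol{B_{3/4}}\times[-\frac34,\frac34]$, maximize
$$g(X,t)-g(X',t')-A\big(|X-X_0|^2+|t-t_0|^2\big)-L|t-t'|-L^4|\xi|^4.$$
By Young's inequality,
$$C|\xi|^\gamma\le\tfrac12L^4|\xi|^4+CL^{-4\gamma/(4-\gamma)},\qquad C|t-t'|^{\gamma/2}\le\tfrac12L|t-t'|+CL^{-\gamma/(2-\gamma)}.$$
Both remainders are $o(A)$. Hence the maximum is attained at an interior pair, where $L^4|\xi|^4\le A$.

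Suppose that $t\ne t'$ at this pair. Put $\delta=\max\{A,\min\{1,A/(L^4|\xi|^3)\}\}$, and apply \eqref{sum} with $J=I$ and $s^2=1+\delta\operatorname{sign}(t-t')$. By \eqref{angle},
$$\delta L\le CL^4|\xi|^2\delta^2+CA.$$
Dividing by $\delta\geq A$ gives
$$L\le CL^4|\xi|^2\delta+C\le C\big(L^2A^{3/2}+L^{4/3}A^{2/3}+1\big)\le CL^{7/8},$$
which is false for large $L$. So $t=t'$, and the maximum is at most $CL^{-4\gamma/(4-\gamma)}\le L^{-5/4}$. The same argument applies to $-g$. Thus $|g(X_0,t_0)-g(X_0,t')|\le L|t_0-t'|+L^{-5/4}$ for all large $L$, and hence
\begin{equation}\label{time}
|g(X_0,t_0)-g(X_0,t')|\le C|t_0-t'|^{5/9}.
\end{equation}

\emph{Step 2: comparison with an infinity harmonic function.} For small $R$, let
$$G(X,t)=R^{-\gamma}\big(g(RX,R^2t)-g(0,0)\big)\quad\mbox{on }\ol{B_1}\times[-1,1].$$
Then $|G|\le C$, and by \eqref{time}, $|G(X,t)-G(X,0)|\le\kappa:=CR^{1/9}$. Put $\delta=\kappa^{1/3}$. Take $w$ and $w_\delta$ from (R3), for Lipschitz data within $\delta$ of $G(\cdot,0)$ on $\partial B_1$. The function $\tilde w=w_\delta-\delta w_\delta^2$ satisfies $|\tilde w-w|\le C\delta$. By the chain rule, every test function touching $\tilde w$ from below has nonzero gradient and satisfies $\Delta_\infty^N\phi\le-2\delta^3=-2\kappa$. So $\tilde w-2\kappa t$ is a supersolution of \eqref{eq}.

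On $\partial B_1\times[-1,1]$ we have $G\le\tilde w+C_1\delta$. Let $E=\max(G(\cdot,0)-\tilde w)$, and suppose that $E\ge C_1\delta+3\kappa$. Then
$$G\le\tilde w+E+\kappa-2\kappa(t+1)$$
on the parabolic boundary of $B_1\times(-1,1)$, and hence inside by Lemma \ref{comp}. At $t=0$ this gives $E\le E-\kappa$, which is absurd. Thus $E\le C\delta$, and by symmetry $|G-w|\le C\delta$.

For $r\le R/2$, (R2) now gives an affine $\ell$ with
$$|g-\ell|\le CR^\gamma\big(R^{1/27}+(r/R)^{1+\alpha_1}\big)\quad\mbox{in }B_r\times(-r^2,0].$$
Take $R=r^{53/54}$. Both resulting powers of $r$ exceed $1$ when $\gamma$ is close to $1$.
\end{proof}

\begin{theorem}\label{grad}
There is $\alpha=\alpha(m,p)\in(0,1)$ such that every solution $h$ of \eqref{eq} is differentiable in $X$ and $\nabla_Xh\in C^\alpha_{\rm loc}$.
\end{theorem}
\begin{proof}
Let $z_0$ range over a compact set, and put $\tilde h(z)=h(z_0\circ z)-h(z_0)$. For small $R$, Theorem \ref{holder} gives
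$$|\tilde h|\le CR^\gamma,\qquad|\tilde h(X,Y,t)-\tilde h(X,0,t)|\le E:=CR^{3\gamma/2}$$
on the closure of $G=B_R\times B_{4R^3}\times(-R^2,R^2)$. Let $g$ be the solution of Theorem \ref{product} in $B_R\times\R^m\times(-R^2,R^2)$ with data $\tilde h(X,0,t)$. By uniqueness, $g$ does not depend on $Y$, and $|g|\le CR^\gamma$.

The function $\psi=(|Y|+Rt-R^3)_+^3$ is $C^2$ and satisfies $D\psi\ge0$ in $G$, and $\psi\ge8R^9$ when $|Y|=4R^3$. By comparison, $|\tilde h-g|\le E+L\psi$ in $G$ for large $L$. Hence $|\tilde h-g|\le E$ in
$$Q_R:=B_R\times B_{R^3}\times(-R^2,0].$$
By Lemma \ref{flat}, for $r<R$ there is an affine $\ell(X)$ with
$$|\tilde h-\ell|\le CR^{3\gamma/2}+CR^\gamma(r/R)^{1+\alpha_0}\quad\mbox{in }Q_r.$$
With $R=r^{3/4}$ and $\gamma$ close to $1$, the right-hand side is at most $Cr^{1+3\alpha}$ for some $\alpha>0$.

The slopes of $\ell$ at the scales $r$ and $r/2$ differ by at most $Cr^{3\alpha}$. So they converge at this rate, and their limit is $\nabla_Xh(z_0)$. For two nearby points $z_0,z_1$ and $r=C|z_0-z_1|^{1/3}$, the sets $z_0\circ Q_r$ and $z_1\circ Q_r$ share a velocity ball of radius $r/C$. Therefore $|\nabla_Xh(z_0)-\nabla_Xh(z_1)|\le Cr^{3\alpha}$.
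\end{proof}

\subsection{Strong comparison}
In Lemma \ref{max} the set of maximum points had to be compact. The next theorem removes this restriction.

\begin{theorem}\label{touch}
Let $u$ be a subsolution near $z_0$ and $v$ a supersolution near $z_0$. Let $\psi=\psi(Y,t)\in C^2$ satisfy $D\psi(z_0)>0$. Then $u-v-\psi$ does not have a local maximum at $z_0$.
\end{theorem}
\begin{proof}
Suppose that it does. Truncate $u$ and $v$, and add $\psi$ and a constant to $v$. On a closed ball around $z_0$ we may then assume that $u$ and $v$ are bounded, that $u\le v$ with equality at $z_0$, and that $v-\eta t$ is a supersolution for some $\eta>0$.

By semicontinuity, there is a continuous $F$ with $u\le F\le v$ on this ball. Solve \eqref{obst} in the ball, after a translation in time. Lemma \ref{max} gives $u\le u^{j,l}\le v$. By Lemma \ref{envelopes}, there is thus a solution $h$ with $h\le v$ and $h(z_0)=v(z_0)$.

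We work in a smaller closed ball $\ol{B_{3R}(z_0)}$. There $\nabla_Xh\in C^\alpha$, and for every $b<\frac12$,
\begin{equation}\label{hb}
|h(z)-h(z')|\le C_b(|\xi|+|\zeta|^b)\quad\mbox{if }t=t'.
\end{equation}
All maxima below are taken over pairs with $t=t'$ and $z'\in\ol{B_{3R}(z_0)}$.

\emph{Step 1: there is a gap where the gradient is large.} We claim that
\begin{equation}\label{gap}
v-h\ge c|\nabla_Xh|^N\quad\mbox{in }B_{2R}(z_0),\qquad N=4+4/\alpha.
\end{equation}
Let $z_1\in B_{2R}(z_0)$ and $\kappa=|\nabla_Xh(z_1)|>0$. Choose $\varrho=c_1\kappa^{1/\alpha}\le R/2$ so that $|\nabla_Xh|\ge\kappa/2$ in $B_\varrho(z_1)$. Put $s=c\kappa^N$, and suppose that $v(z_1)-h(z_1)\le s$. For $z\in\ol{B_\varrho(z_1)}$, maximize $h(z)-v(z')-\phi-P$, where
$$\phi=2s|z-z_1|^2/\varrho^2,\qquad P=s^{-3/2}|\xi|^2+s^{-7/2}|\zeta|^2.$$
The maximum is at least $-s$. By \eqref{hb} with $b$ close to $\frac12$ and Young's inequality,
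$$h(z)-v(z')\le P/2+Cs^{3/2}+Cs^{7b/(4-2b)}=P/2+o(s).$$
For small $c$, the maximum is therefore attained at an interior pair, where $|\zeta|\le Cs^{9/4}$. At this pair $\nabla_Xh(z)=\nabla_\xi P+O(s/\varrho)$. Hence $|\xi|\le Cs^{3/2}$ and $|\nabla_\xi P|\ge\kappa/4$. Now \eqref{sync} gives
$$\eta\le Cs^{1/4}+Cs^{1/2}(\varrho\kappa)^{-2}+Cs\varrho^{-2}.$$
This is false for small $c$, which proves \eqref{gap}.

\emph{Step 2: contact is impossible where the gradient is small.} Let $\delta=1/(20N)$, fix an integer $k>1+1/\delta$, and fix $b<\frac12$ with $b(2+3\delta)>1+\delta$. For $r\to0$, put
$$\eps=r^{1+\delta},\qquad\zeta_0=r^{2+3\delta},\qquad\lambda=r^{-1-6\delta},\qquad W=\xi+\lambda\zeta.$$
Note that $\lambda\zeta_0=r^{1-3\delta}$ and $\zeta_0^b=o(\eps)$. For $z\in\ol{B_R(z_0)}$, maximize $h(z)-v(z')-\phi-P$, where now
$$\phi=\eps|z-z_0|^2,\qquad P=\eps\big(|W/r|^k+|\zeta/\zeta_0|^2\big).$$
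The maximum is nonnegative. Thus, with $\Pi=(\phi+P)/\eps$, at a maximum point
\begin{equation}\label{Pi}
\eps\Pi+(v-h)(z')\le h(z)-h(z').
\end{equation}
We have $|W|\le r\Pi^{1/k}$ and $|\zeta|\le\zeta_0\Pi^{1/2}$. By \eqref{hb}, $\eps\Pi\le Cr^{1-3\delta}(1+\Pi^{1/2})$. Hence
$$\Pi\le Cr^{-8\delta},\qquad|\xi|\le Cr^{1-7\delta},\qquad|\zeta|\le Cr^{2-\delta}.$$
In particular, $|z-z'|\le r^{1/2}$ and $(v-h)(z')\le r^{1/2}$. By \eqref{gap} and the H\"older continuity of $\nabla_Xh$,
\begin{equation}\label{small}
|\nabla_Xh|\le Cr^{1/(2N)}=Cr^{10\delta}\quad\mbox{in }\ol{B_{r^{1/2}}(z')}.
\end{equation}
Inserting this in \eqref{Pi} gives $\eps\Pi\le Cr^{10\delta}|\xi|+C|\zeta|^b\le o(\eps)(1+\Pi^{b/2})$, so that $\Pi\to0$. The maximum is therefore interior, and $|\xi|\le2r^{1-3\delta}$. Since $\nabla_\xi P=\nabla_Xh(z)+O(\eps)$, \eqref{small} also gives $|\nabla_\xi P|\le Cr^{10\delta}$.

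We now estimate the terms in \eqref{sync}. As $\xi\cdot\zeta=W\cdot\zeta-\lambda|\zeta|^2\le|W|^2/(4\lambda)$,
$$\xi\cdot\nabla_\zeta P=\lambda\,\xi\cdot\nabla_\xi P+2\eps\,\frac{\xi\cdot\zeta}{\zeta_0^2}\le C\lambda r^{1+7\delta}+\frac{\eps r^2}{\lambda\zeta_0^2}\le Cr^\delta.$$
The middle term in \eqref{sync} is at most
$$C\eps r^{-k}|W|^{k-2}\Big(\frac{r^k}{|W|^{k-1}}\Big)^{\frac{k-2}{k-1}}=Cr^{\delta-1/(k-1)}.$$
The terms involving only $\phi$ are $O(\eps)$. All these bounds tend to zero, so $\eta\le0$, a contradiction.
\end{proof}

\section{The Dirichlet problem in arbitrary open sets}\label{sec7}
Let $\Omega\subset\R^M\times(0,T)$ be open and let $F\in\mathcal C$. We want to prove that the functions $\ol u$ and $\ul u$ in \eqref{VU} agree in $\Omega$. On $\partial\Omega$ they may differ, and there we put
$$A_+=\ol u-F\ge0,\qquad A_-=F-\ul u\ge0.$$
We measure the gap between the two limits in two ways, by varying one obstacle at a time:
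$$w_+=\inf_j\,\usup_{l\to\infty}\,(u^{j,l}-U_l),\qquad w_-=\inf_l\,\usup_{j\to\infty}\,(V_j-u^{j,l}).$$
All four functions are upper semicontinuous. Replacing $F$ by $-F$ interchanges $A_+$ with $A_-$ and $w_+$ with $w_-$.

\begin{lemma}\label{two}
We have $w_\pm\le\ol u-\ul u$, with equality outside $\partial\Omega$. On $\partial\Omega$ we have $w_+\ge A_-$ and $w_-\ge A_+$. At points of $\partial\Omega$ where $A_+A_->0$, we have $w_\pm=\ol u-\ul u$.
\end{lemma}
\begin{proof}
By symmetry it suffices to consider $w_+$. Since $U_l$ increases with $l$, $\linf_lU_l=\ul u$. The upper bound then follows from $u^{j,l}\le V_j$, and the lower bound on $\partial\Omega$ from $u^{j,l}\ge F-jd$. Equality holds in $\Omega$ by equicontinuity, and outside $\ol\Omega$ both sides vanish.

Let $z_0\in\partial\Omega$, and suppose that $A_+$ and $A_-$, evaluated at $z_0$, are positive. Fix $j$, and put $c=F(z_0)$ and $A_j=V_j^*(z_0)-c\ge A_+$. Given a small $\eta>0$, choose an arbitrarily small ball $G$ around $z_0$ in which
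$$|F-c|<\eta,\qquad V_j<c+A_j+\eta,\qquad U_l>c-A_--\eta\quad\mbox{for all large }l.$$
For such $l$ and any $j'$, the functions
$$f=\frac{\max\{u^{j,l}-c,\eta\}}{A_j+\eta},\qquad g=\frac{\min\{u^{j',l}-c,-\eta\}}{A_-+\eta}$$
are respectively a subsolution and a supersolution in all of $G$, and $-1\le g<0<f\le1$. Let $\kappa=\sup_G(f-g)$. Apply Theorem \ref{holder} to the pair $f\le g+\kappa$. It gives a smaller ball $G'$ around $z_0$, independent of $l$ and $j'$, such that
$$f(z_1)-g(z_2)\le\kappa+\eta\quad\mbox{for }z_1,z_2\in G'.$$

Choose $z_1\in G'$ with $V_j(z_1)>c+A_j-\eta$. Then $u^{j,l}(z_1)>c+A_j-\eta$ for all large $l$. For each such $l$ we have $(U_l)_*(z_0)\le c-A_-$, so there are $z_2\in G'$ and $j'$ with $u^{j',l}(z_2)<c-A_-+\eta$. It follows that $\kappa\ge2-C\eta$, where $C$ depends only on $A_\pm$.

Thus there is a point of $G$ where both $f$ and $-g$ are at least $1-2C\eta$. At this point the truncations are inactive, and
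$$u^{j,l}-U_l\ge u^{j,l}-u^{j',l}\ge A_++A_--C'\eta.$$
Since $G$, $\eta$ and $j$ are arbitrary, $w_+(z_0)\ge A_++A_-=(\ol u-\ul u)(z_0)$.
\end{proof}

\begin{lemma}\label{commute}
We have $\ol u=\ul u$ in $\Omega$.
\end{lemma}
\begin{proof}
Let $w=\min\{w_+,w_-\}$. This function is upper semicontinuous. By Lemma \ref{two}, it equals $\ol u-\ul u$ except possibly at boundary points where $A_+A_-=0$. At a boundary point with $A_-=0$ we have $w_+\le A_+\le w_-$, and at one with $A_+=0$ we have $w_+\le A_-$. Consequently,
\begin{equation}\label{wplus}
\mbox{at every point, either }w_+=w,\mbox{ or the point lies on }\partial\Omega\mbox{ and }w_+\le A_-.
\end{equation}

Suppose that $w(z_1)=2\kappa>0$ for some $z_1\in\Omega$. By Lemma \ref{relaxed}, there is $R$ such that $w<\kappa$ for $|X|\ge R$. Choose $\psi=\psi_{R,\eta}$ with $\psi(z_1)<\kappa$. Then $w-\psi$ has a maximum $w_0>\kappa$ over $\{t>-1\}$, attained on a compact set $K\subset\ol\Omega\cap\{|X|<R\}$.

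By Theorem \ref{touch}, $K$ does not meet $\Omega$. Nor does $K$ contain a boundary point $z_0$ with $A_+A_->0$. Indeed, near such a point $\ol u$ is a subsolution and $\ul u$ is a supersolution. At nearby points where $\ol u-\ul u\ne w$, we have
$$\ol u-\ul u=\max\{A_+,A_-\}\le\max\{A_+(z_0),A_-(z_0)\}+o(1),$$
and the right-hand side is strictly less than $w(z_0)=A_+(z_0)+A_-(z_0)$. So $\ol u-\ul u-\psi$ would have a local maximum at $z_0$, again contradicting Theorem \ref{touch}.

It follows that $K$ is the disjoint union of the compact sets $K_\pm=K\cap\{A_\pm\ge\kappa\}$, and that $A_\mp=0$ on $K_\pm$. By symmetry we may assume that $K_+\ne\emptyset$. On $K_+$ we have $(U_l)_*\uparrow F$. We can therefore choose a bounded open set $G\supset K_+$, with $\ol G\cap K=K_+$, such that on $\ol G$
\begin{equation}\label{G}
\psi>0,\qquad D\psi>0,\qquad U_l>F-\kappa/2\quad\mbox{for all large }l.
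\end{equation}
In particular, $A_-\le\kappa/2$ on $\ol G\cap\partial\Omega$. By \eqref{wplus}, there is $w_1\in(\kappa,w_0)$ such that $w_+-\psi<w_1$ on $\partial G$. On the other hand, $w_+-\psi\ge w_0$ on $K_+$.

Since $\partial G$ is compact, we can fix $j$ so large that $u^{j,l}-U_l-\psi<w_1$ on $\partial G$ for all large $l$. Next fix a large $l$ for which $\sup_G(u^{j,l}-U_l-\psi)>w_1$. Finally, fix $j'$ for which the continuous function
$$u^{j,l}-u^{j',l}-\psi$$
exceeds $w_1$ somewhere in $G$. This function is less than $w_1$ on $\partial G$, because $u^{j',l}\ge U_l$. So its maximum over $G$ is attained on a compact set. On that set, by \eqref{G},
$$u^{j,l}>u^{j',l}+\kappa>F\qquad\mbox{and}\qquad u^{j',l}<u^{j,l}\le F+ld.$$
By \eqref{obst}, $u^{j,l}$ is a subsolution and $u^{j',l}$ is a supersolution near each of these points. This contradicts Lemma \ref{max}.
\end{proof}

We can now prove the main theorem. For $\delta>0$, let $u_\eps^\delta$ be the value of the game with the continuous stopping rule
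$$\chi^\delta=\min\{1,(d/\delta-1)_+\}.$$
This game continues where $d\ge2\delta$ and ends where $d\le\delta$.

\begin{theorem}\label{main}
Let $1<p\le\infty$, let $\Omega\subset\R^M\times(0,T)$ be any open set, and let $F\in\mathcal C$. Then $H_F:=\ol H_F=\ul H_F$ is a viscosity solution of \eqref{eq} in $\Omega$, and $H_F(z)\to F(z_0)$ as $z$ tends to any tusk point $z_0$. For every compact $K\subset\Omega$,
\begin{equation}\label{conv}
\lim_{\delta\to0}\ \limsup_{\eps\to0}\ \sup_K|u_\eps^\delta-H_F|=0.
\end{equation}
In particular, $u_\eps^{\delta(\eps)}\to H_F$ locally uniformly in $\Omega$ for some function $\delta(\eps)\to0$.
\end{theorem}
\begin{proof}
The statements about $H_F$ follow from Lemmas \ref{envelopes}, \ref{commute} and \ref{relaxed}. To prove \eqref{conv}, let $u^\delta=\usup_{\eps\to0}u_\eps^\delta$. We claim that
$$u^\delta\le V_j+2j\delta\quad\mbox{in }\Omega.$$
Recall that $V_j+2j\delta\ge F$ where $d\le2\delta$, and that $u^\delta=F$ where $d<\delta$. If the claim fails, then for small $\eta>0$ the function $u^\delta-V_j-2j\delta-\eta t$ has a positive maximum over $\Omega$, attained on a compact subset of $\{d\ge\delta\}$. At each maximum point, either $d>2\delta$ or $u^\delta>F$. So $u^\delta$ is a subsolution near it, by Lemma \ref{limit}. This contradicts Lemma \ref{max}, and the claim follows. Hence
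$$\limsup_{\eps\to0}\,\sup_K\,(u_\eps^\delta-H_F)\le\sup_K\,(V_j-H_F)+2j\delta.$$
Let $\delta\to0$ and then $j\to\infty$. The bound from below is symmetric, and a diagonal argument gives $\delta(\eps)$.
\end{proof}

\begin{remark}\label{slit}
The margin cannot be dropped. Let $m=1$, $p=2$ and $\Omega=\{0<|X|<1\}\times\R\times(0,T)$. Let $F=F(X,t)\ge0$ vanish for $|X|\ge1$ and for $t\le0$, with $F(0,T/2)>0$. Under the rule $\chi=1_\Omega$, the token almost surely never lands on $\{X=0\}$, so the value is zero in $\Omega$ for every $\eps$. However, $H_F$ attains the data on $\{X=0\}$, by Theorem \ref{product} applied to each component.
\end{remark}

\begin{corollary}\label{parab}
Let $1<p\le\infty$. In every bounded open set $G\subset\R^{m+1}$, continuous boundary data are resolutive for the normalized $p$-parabolic equation.
\end{corollary}
\begin{proof}
After an affine change of time, apply Theorem \ref{main} to $\Omega=\{(X,Y,t):(X,t)\in G\}$, with $F$ independent of $Y$. The functions $(\inf_YV_j)_*$ and $(\sup_YU_l)^*$ are upper and lower functions for the parabolic problem. They lie between $U_l(X,0,t)$ and $V_j(X,0,t)$, and these two functions have the same limit.
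\end{proof}

\section{Future research and open problems}\label{sec8}
We close with three questions which are not settled here.

\medskip\noindent
Problem 1: Our choice of $\delta(\eps)$ is not explicit. Does $\delta=\eps^\kappa$ work in every open set, for some $\kappa>0$? For which open sets can the margin be dropped?

\medskip\noindent
Problem 2: In sets with unbounded velocities, does Theorem \ref{main} hold for bounded continuous data which do not vanish as $|X|\to\infty$?

\medskip\noindent
Problem 3: Theorem \ref{holder} gives every exponent below $1/2$ in the position. Are solutions locally Lipschitz continuous in $Y$?

\end{document}
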